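\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathcal{N}}
\newcommand{\pa}{\partial}
\newcommand{\UV}{\text{UV}}
\newcommand{\IR}{\text{IR}}
\newcommand{\cc}{\text{c.c.}}
\newcommand{\Zb}{\overline{Z}}
\newcommand{\zb}{\bar{z}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\Pb}{\overline{\Phi}}

\begin{document}

\begin{center}
{\Large\bf Dilaton Effective Action with $\N=2$ Supersymmetry\\[2mm]
and a Two-Point Sum Rule for the $a$-Anomaly}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the off-shell four-derivative action of the dilaton and axion in flat space for four-dimensional supersymmetric RG flows. With $\N=1$ supersymmetry the action has exactly one coefficient besides $\Delta a=a_\UV-a_\IR$, and a two-point function computes it. With $\N=2$ supersymmetry, a Ward identity ties this coefficient to $\Delta a$. The result is the exact sum rule
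$\Delta a=\frac{1}{1536}\int d^4x\,|x|^4\langle\Theta(x)\Theta(0)\rangle$,
where $\Theta$ is the trace of the stress tensor. It holds when the masses have a common phase, the vacuum preserves $SU(2)_R$, and the dilaton decouples in the infrared. For these flows the $a$-theorem and a monotonic $a$-function follow from reflection positivity of a two-point function, as in two dimensions. Neither a scattering amplitude nor an energy condition is needed. We test the sum rule in free theory, at weak coupling, and at strong coupling in the D3/D7 system.
\end{abstract}

\tableofcontents

\section{Introduction and summary}

Komargodski and Schwimmer proved the four-dimensional $a$-theorem by coupling a renormalization group (RG) flow to a dilaton $\tau$ and showing that $\Delta a=a_\UV-a_\IR$ controls $2\to2$ dilaton scattering \cite{KS,K,LPR}. In a flow with $\N=1$ supersymmetry the dilaton comes with an axion $\beta$. Bobev, Elvang and Olson \cite{BEO} wrote the four-derivative action of the pair as a Wess-Zumino term \cite{ST} plus nine gauge and Weyl invariants. They used on-shell Ward identities to show that no independently supersymmetric combination of the invariants changes a four-particle amplitude, and that the $a$-theorem can also be based on axion scattering. They left open whether such a combination exists, and what happens with extended supersymmetry. Their on-shell analysis was extended to non-abelian symmetries in \cite{Kundu}.

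One may ask whether supersymmetry can also simplify the observable that measures $\Delta a$. In two dimensions the change of the central charge is a moment of the two-point function of the trace $\Theta=T_\mu{}^\mu$ \cite{Zam,Cardy}. The non-perturbative arguments in four dimensions need more. They use a four-point amplitude \cite{KS}, entanglement entropy \cite{CTT}, or a three-point function together with the averaged null energy condition \cite{HM}. The last method has recently produced a monotonic $a$-function and a positive metric on couplings, both built from three-point functions \cite{HMS}. The two-point function measures a different quantity, the flow of the $\Box R$ anomaly \cite{Ans1,Ans2,PZ},
\begin{equation}\label{aprime}
\Delta a'=\frac{1}{768}\int d^4x\,|x|^4\,\langle\Theta(x)\Theta(0)\rangle\,.
\end{equation}
This agrees with $\Delta a$ at leading order in weakly relevant flows, but it equals $3\Delta a$ for a free massive scalar. In general it is the coefficient of an operator that vanishes on shell, so the amplitudes of \cite{BEO} say nothing about it.

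In this note we work off shell and keep the auxiliary field of the dilaton multiplet. We consider unitary flows between two SCFTs, triggered by relevant or marginally relevant operators, in a supersymmetric vacuum. We make three assumptions:
\begin{enumerate}
\item \emph{Compensator.} The couplings can be promoted to functions of one background multiplet with lowest component $Z=e^{-(\tau+i\beta)}$. It is a chiral multiplet for $\N=1$ and an abelian vector multiplet for $\N=2$. The $\N=2$ case allows arbitrary Coulomb branch couplings, asymptotically free gauge couplings, and masses with a common phase. In that case the vacuum must also preserve $SU(2)_R$.
\item \emph{Decoupling.} The compensator couples to the IR SCFT, in its conformal vacuum, only through irrelevant or marginally irrelevant interactions.
\item \emph{Anomaly matching.} The effective action of the compensator reproduces the difference between the UV and IR anomalies \cite{ST,KS}.
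\end{enumerate}
Our normalization is $\langle\Theta\rangle=cW^2-aE_4$ at a fixed point, so a free hypermultiplet has $a=1/(384\pi^2)$. Moments such as \eqref{aprime} are Euclidean integrals over separated points.

The first result holds for $\N=1$ flows. The complete four-derivative action of $Z$ in flat space is
\begin{equation}\label{result1}
S=\int d^4x\,\bigg\{2\Delta a\bigg[\Big|\frac{(\pa Z)^2}{Z^2}\Big|^2-\frac{(\pa Z)^2}{Z^2}\frac{\Box\Zb}{\Zb}-\frac{(\pa\Zb)^2}{\Zb^2}\frac{\Box Z}{Z}\bigg]+\kappa\,\Big|\frac{\Box Z}{Z}\Big|^2\bigg\}\,,\qquad \kappa=2\Delta a'\,.
\end{equation}
The term in square brackets is the action of \cite{BEO}. The last term is the only independently supersymmetric invariant that survives in flat space, and it is present in every non-trivial flow.

The main result is that $\N=2$ supersymmetry forces $\kappa=4\Delta a$. No free coefficient remains in \eqref{result1}, and
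\begin{equation}\label{result2}
\boxed{\;\Delta a=\frac{1}{1536}\int d^4x\,|x|^4\,\langle\Theta(x)\Theta(0)\rangle=\frac{1}{32}\int d^4x\,|x|^2\,\langle L(x)\Lb(0)\rangle\;}
\end{equation}
Here $\Theta$ is the trace in the $\N=2$ supercurrent multiplet, and $L$ is the operator sourced by the auxiliary field of the compensator. For a mass deformation, $L$ is the mass times the holomorphic moment map. The integrands are non-negative, so \eqref{result2} proves the $a$-theorem for these flows and supplies a monotonic $a$-function. Read in the other direction, it evaluates an integrated correlator exactly in strongly coupled non-conformal theories.

The superspace invariants that underlie \eqref{result1} are known. The $\kappa$-term is the $R^2$ invariant of old minimal supergravity \cite{Theisen,Cecotti}. An $\N=2$ Wess-Zumino action was constructed by Kuzenko \cite{Kuz}, building on \cite{BdWKL}, and its flat limit is the superconformal $F^4$ term of \cite{dWGR,DS}. We show that the Ward identities permit no other answer, without assuming a superspace form for the action. To our knowledge the sum rule \eqref{result2} is new. The closest earlier statements are the perturbative relations between $\Delta a$ and $\Delta a'$ in \cite{Ans1,PZ} and the inequality $\Delta a\le\Delta a'$ proposed by Anselmi \cite{Ans2}.

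The sum rule covers fewer flows than the arguments of \cite{KS,HMS}, and some restriction is unavoidable: we will see that no formula of this kind holds for all $\N=1$ flows. We also do not treat masses with different phases, Higgs vacua, or generic points of a Coulomb branch. It would be interesting to know what replaces \eqref{result2} in those cases.

Section \ref{sec:ward} derives the off-shell Ward identities, and Section \ref{sec:action} uses them to fix the action. Section \ref{sec:super} compares the result with superspace. In Section \ref{sec:sum} we obtain the sum rule and the $a$-function and work out examples. Appendix \ref{app} describes which $\N=2$ vacua satisfy the decoupling assumption.

\section{Off-shell constraints from supersymmetry}
\label{sec:ward}

The identities in this section hold at all momenta and do not use conformal symmetry. Let $\Phi$ be a background chiral superfield with components $(Z,\psi,F)$, and write $Z=1+z$. Let $\Gamma[\Phi,\Pb]$ be the generating functional of connected correlators, so that $e^{i\Gamma}$ is the path integral. The signature is mostly plus. Supersymmetry acts linearly on $(z,\psi,F)$. The terms in $\Gamma$ of given degrees in $\Phi-1$ and $\Pb-1$ are therefore separately invariant.

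Consider first the terms that contain only chiral fields. The supercharge $Q$ acts as
\begin{equation}
\delta z=\sqrt2\,\epsilon\psi\,,\qquad\delta\psi=\sqrt2\,\epsilon F\,,\qquad\delta F=0\,.
\end{equation}
A vertex $z^n$ varies into $\psi z^{n-1}$, and no other vertex produces such a term. Hence
\begin{equation}\label{holo}
\Gamma\text{ has no }z^n\text{ or }\zb^n\text{ vertices}.
\end{equation}

Next consider the terms of type $\Phi\Phi\Pb$. They are given by a kernel integrated over two chiral points $(y_{1,2},\theta_{1,2})$ and one antichiral point $(\bar y_3,\bar\theta_3)$. The four supercharges can be used to set $\theta_2=\bar\theta_3=0$, so an invariant kernel depends only on
\begin{equation}
y_1-\bar y_3-2i\theta_1\sigma\bar\theta_3\,,\qquad y_2-\bar y_3-2i\theta_2\sigma\bar\theta_3\,,\qquad\theta_{12}=\theta_1-\theta_2\,.
\end{equation}
Lorentz invariance allows a term independent of $\theta_{12}$ and a term proportional to $\theta_{12}^2$. The bosonic components of the first are $FF\Fb$ and $Fz\zb$, which we will not need. The second is a Grassmann delta function. It gives $\frac12\int d^4\theta\,g\,\Phi_1\Phi_2\Pb_3$, where subscripts label incoming momenta and $g$ is a scalar function of them. The same argument with one chiral point leaves a single function $\Pi(p^2)$ for the terms of type $\Phi\Pb$.

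The quadratic and cubic bosonic terms with equally many $F$'s and $\Fb$'s are thus
\begin{equation}\label{vertices}
\Gamma\supset\int\Pi(p^2)\big(|F|^2-p^2|z|^2\big)+\bigg[\int g(p_1^2,p_2^2,p_3^2)\Big(F_1z_2\Fb_3-\frac12\,p_3^2\,z_1z_2\zb_3\Big)+\cc\bigg]\,.
\end{equation}
The integrals include the momentum-conserving delta function. The two chiral legs are identical, so
\begin{equation}\label{sym12}
g(p_1^2,p_2^2,p_3^2)=g(p_2^2,p_1^2,p_3^2)\,.
\end{equation}
For the vertex $F_1z_2\Fb_3$ this is a non-trivial identity, since it exchanges the momenta of $F$ and $z$.

Now suppose that $\Phi$ belongs to an abelian $\N=2$ vector multiplet $X$. The other member is an $\N=1$ vector multiplet. Setting it to zero preserves $\N=1$ supersymmetry, so \eqref{holo}--\eqref{sym12} still apply. The auxiliary fields of $X$ form a real $SU(2)_R$ triplet $Y_A$, with $F\propto Y_1+iY_2$, while $Z$ is a singlet. A rotation by $\pi$ about the first axis preserves the condition $Y_3=0$ and acts on the remaining bosons as
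\begin{equation}
F\leftrightarrow\Fb\,,\qquad z\to z\,,\qquad\zb\to\zb\,.
\end{equation}
This is not complex conjugation, because $z$ stays fixed. Invariance of the vertex $F_1z_2\Fb_3$ requires
\begin{equation}\label{sym13}
g(p_1^2,p_2^2,p_3^2)=g(p_3^2,p_2^2,p_1^2)\,.
\end{equation}
The transpositions in \eqref{sym12} and \eqref{sym13} generate all permutations. With $\N=2$ supersymmetry, \emph{the function $g$ is totally symmetric}.

\section{Dilaton effective action}
\label{sec:action}

\subsection{Compensator and derivative expansion}
\label{sec:comp}

In an $\N=1$ flow, the coefficient of a superpotential operator of dimension $\Delta<3$ is multiplied by $\Phi^{3-\Delta}$. The holomorphic scale $\Lambda$ of a gauge group becomes $\Lambda\Phi$.

The relevant deformations of an $\N=2$ SCFT that preserve $\N=2$ supersymmetry and $SU(2)_R$ are masses $m$ and chiral integrals $\int d^4\theta\,y\,\mathcal O$ of Coulomb branch operators with $1<\Delta<2$ \cite{ALLM,CDI}. We replace
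\begin{equation}
m\to mX\,,\qquad y\to yX^{2-\Delta}\,,\qquad\Lambda\to\Lambda X\,.
\end{equation}
A mass is the scalar of a background vector multiplet, and vector multiplets obey a reality constraint. The first replacement therefore requires real $m$. A common phase can be removed by an R-symmetry rotation, which explains the condition in assumption 1. The operator $\Theta$ is the one sourced by $\tau$. Its improvement terms are fixed by this coupling, and it belongs to the supercurrent multiplet of \cite{Sohnius}.

As usual, $\Gamma$ is defined by expanding around the UV fixed point. Its four-derivative anomaly is then that of the UV SCFT, and the compensator switches off at short distances. In particular,
\begin{equation}\label{UV}
\Pi(p^2)/p^2\to0\qquad\text{as }p^2\to\infty\,.
\end{equation}
Indeed, $F$ sources operators of dimension less than three, or operators of dimension three multiplied by a coupling that runs to zero.

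At low momenta we use assumption 2, counting $F$ as one derivative. One-point functions vanish in the IR SCFT. An interaction of dimension $4+\varepsilon$ thus first contributes to $\Gamma$ at second order, and its contribution scales as $p^{4+2\varepsilon}$. A marginally irrelevant interaction contributes $p^4$ times an inverse power of $\log p$. Hence $\Gamma$ is local through four derivatives, with a remainder $o(p^4)$, and
\begin{equation}\label{expand}
\Pi=\Pi_0-\kappa\,p^2+o(p^2)\,,\qquad g=g_0+g_1\,(p_1^2+p_2^2)+g_3\,p_3^2+o(p^2)\,.
\end{equation}
This defines $\kappa$. Let $S$ denote the four-derivative part of $\Gamma$ at $F=\psi=0$. Substituting \eqref{expand} into \eqref{vertices} and using $\Box(z^2)=2z\Box z+2(\pa z)^2$, we find
\begin{equation}\label{Sward}
S=\int d^4x\,\Big\{\kappa\,|\Box z|^2-\big[(g_1+g_3)\,z\,|\Box z|^2+g_3\,(\pa z)^2\,\Box\zb+\cc\big]+\mathcal O(z^4)\Big\}\,.
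\end{equation}
The two cubic structures are independent modulo total derivatives. The second vanishes when any leg has zero momentum and the first does not.

\subsection{$\N=1$ supersymmetry}

We recall the result of \cite{BEO}. Define $\hat g_{\mu\nu}=e^{-2\tau}g_{\mu\nu}$ and $B_\mu=A_\mu-\nabla_\mu\beta$, where $A_\mu$ is the background R-symmetry gauge field. Anomaly matching determines $S$ up to a linear combination of nine invariants $\sqrt{-\hat g}\,W_i$. In flat space with $A_\mu=0$, one solution is
\begin{equation}\label{S0}
S_0=2\Delta a\int d^4x\,\bigg[\Big|\frac{(\pa Z)^2}{Z^2}\Big|^2-\frac{(\pa Z)^2}{Z^2}\frac{\Box\Zb}{\Zb}-\frac{(\pa\Zb)^2}{\Zb^2}\frac{\Box Z}{Z}\bigg]\,.
\end{equation}
In this background $W_1=\hat W^2$ vanishes, and $W_5=B\cdot\hat\Box B$ equals $W_6-W_4$ up to a total derivative. The other seven invariants and their lowest-order terms, modulo total derivatives, are
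\begin{equation}\label{Wlist}
\begin{array}{ll}
W_2=\hat R^2\to36(\Box\tau)^2\,,\quad & W_6=\hat R^{\mu\nu}B_\mu B_\nu\to2\,\Box\tau\,(\pa\beta)^2-2\,(\pa\tau\cdot\pa\beta)\,\Box\beta\,,\\[1mm]
W_3=B\cdot\hat\nabla\hat R\to6\,\Box\tau\,\Box\beta\,,\quad & W_7=\hat R\,B^2\to6\,\Box\tau\,(\pa\beta)^2\,,\\[1mm]
W_4=(\hat\nabla\cdot B)^2\to(\Box\beta)^2\,,\quad & W_9=B^2\,\hat\nabla\cdot B\to-(\pa\beta)^2\,\Box\beta\,,\\[1mm]
& W_8=(B^2)^2\to(\pa\beta)^4\,.
\end{array}
\end{equation}
From $\hat R=6e^{2\tau}\big(\Box\tau-(\pa\tau)^2\big)$ and $\hat\nabla\cdot B=-e^{2\tau}\big(\Box\beta-2\,\pa\tau\cdot\pa\beta\big)$ we obtain
\begin{equation}\label{Idef}
I\equiv\int d^4x\,\Big|\frac{\Box Z}{Z}\Big|^2=\int d^4x\,\sqrt{-\hat g}\,\Big(\frac1{36}W_2+W_4+\frac13W_7+W_8\Big)\,.
\end{equation}
Every term of $S_0$ and $I$ contains both $z$ and $\zb$, so both functionals obey \eqref{holo}. Their expansion,
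\begin{equation}\label{Sexp}
S_0+\kappa I=\int d^4x\,\Big\{\kappa\,|\Box z|^2-\big[\kappa\,z\,|\Box z|^2+2\Delta a\,(\pa z)^2\,\Box\zb+\cc\big]+\mathcal O(z^4)\Big\}\,,
\end{equation}
has the form \eqref{Sward}.

We now show that $S=S_0+\kappa I$. The difference $\delta S=S-S_0-\kappa I$ is a combination $\sum_ib_i\int\sqrt{-\hat g}\,W_i$ of the invariants \eqref{Wlist}. It obeys \eqref{holo} and has the form \eqref{Sward}, with no quadratic term. We go through the orders in the fields, using $z=-(\tau+i\beta)$ at leading order.

The quadratic terms of $W_2$, $W_3$ and $W_4$ are linearly independent. Hence $b_2=b_3=b_4=0$.

The cubic term of $\delta S$ then comes from $W_6$, $W_7$ and $W_9$. It vanishes when any leg has zero momentum. By \eqref{Sward}, it must equal $-h\,(\pa z)^2\Box\zb+\cc$ for some complex constant $h$. The part of this expression with at most one $\beta$ is
\begin{equation}
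2\,\text{Re}\,h\;(\pa\tau)^2\,\Box\tau-2\,\text{Im}\,h\;\big[2\,(\pa\tau\cdot\pa\beta)\,\Box\tau-(\pa\tau)^2\,\Box\beta\big]\,.
\end{equation}
Neither structure is a total derivative, as one sees by taking two null $\tau$ momenta with a non-null sum. But $W_6$, $W_7$ and $W_9$ each contain at least two $\beta$'s, so $h=0$. Their cubic terms in \eqref{Wlist} are linearly independent, and therefore $b_6=b_7=b_9=0$.

Finally, $(\pa\beta)^4$ contains a $z^4$ vertex, so \eqref{holo} gives $b_8=0$. Thus $\delta S=0$, which establishes the form of the action \eqref{result1}. Comparing \eqref{Sward} with \eqref{Sexp}, we also learn that
\begin{equation}\label{g13}
g_3=2\Delta a\,,\qquad g_1=\kappa-2\Delta a\,.
\end{equation}

\subsection{$\N=2$ supersymmetry}

The total symmetry of $g$ holds at all momenta, so it holds for the coefficients in \eqref{expand}. It gives $g_1=g_3$. By \eqref{g13},
\begin{equation}\label{kappa4}
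\kappa=4\Delta a\,.
\end{equation}

This relation does not depend on the classification of the axion couplings. For real $Z$, the general action of \cite{KS} is $S_0+\kappa I$, because $\hat R^2$ is the only invariant in flat space. Comparing it with \eqref{Sward} at real $z$ gives the real parts of \eqref{g13}, and these suffice for \eqref{kappa4}.

\section{Matching to superspace}
\label{sec:super}

The identity $\Box\log Z=\Box Z/Z-(\pa Z)^2/Z^2$ lets us write the action as
\begin{equation}\label{Slog}
S=\int d^4x\,\Big\{2\Delta a\,|\Box\log Z|^2+(\kappa-2\Delta a)\,\Big|\frac{\Box Z}{Z}\Big|^2\Big\}\,.
\end{equation}
Introduce the chiral superfield $\Sigma=-\overline D^2\Pb/(4\Phi)$. At $F=\psi=0$ its lowest component vanishes and its auxiliary component is $\Box\Zb/Z$. Hence \eqref{Slog} is the corresponding component of
\begin{equation}\label{Ssuper}
\int d^4x\,d^4\theta\,\Big\{2\Delta a\,\log\Phi\,\Box\log\Pb+(\kappa-2\Delta a)\,\Sigma\overline\Sigma\Big\}\,.
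\end{equation}
The second term is the old minimal $R^2$ invariant \cite{Theisen,Cecotti}. The combination \eqref{Idef} is therefore supersymmetric by itself. It vanishes when $\Box Z=0$, which is why it escapes the on-shell test of \cite{BEO}.

For $\N=2$, the flat-space limit of the Wess-Zumino action of \cite{Kuz} is proportional to $\int d^8\theta\,\log X\log\overline X$. When the $\N=1$ vector multiplet vanishes, the expansion of $\log X$ in the second Grassmann coordinate $\tilde\theta$ is $\log\Phi+\tilde\theta^2\Sigma$. Integrating over $\tilde\theta$ and its conjugate gives
\begin{equation}
\int d^4x\,d^4\theta\,\big(\log\Phi\,\Box\log\Pb+\Sigma\overline\Sigma\big)\,.
\end{equation}
The two terms have equal coefficients, in agreement with \eqref{Ssuper} at $\kappa=4\Delta a$.

This invariant is known to be the only superconformal one of the form $\int d^8\theta\,H(X,\overline X)$ \cite{dWGR,DS}. In general, however, not every four-derivative $\N=2$ interaction has that form \cite{AABE}. The derivation in Section \ref{sec:action} shows that no other interaction can change \eqref{kappa4}.

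\section{Dilaton and axion two-point functions in flat space}
\label{sec:sum}

\subsection{The sum rule}

Define $L$ by the linear coupling $FL+\Fb\,\Lb$. At separated points it has the K\"all\'en-Lehmann representation
\begin{equation}
\langle L(x)\Lb(0)\rangle=\int_0^\infty ds\,\rho(s)\,G_s(x)\,,\qquad\rho\ge0\,,
\end{equation}
where $G_s(x)>0$ is the Euclidean propagator of a scalar with squared mass $s$. The Fourier transform of this correlator is $\Pi(p^2)$, up to a polynomial. The UV behavior \eqref{UV} leaves one subtraction,
\begin{equation}
\frac{\Pi_0-\Pi(p^2)}{p^2}=\int_0^\infty\frac{ds\,\rho(s)}{s\,(s+p^2)}\,.
\end{equation}
As $p^2\to0$, the left side tends to $\kappa$ by \eqref{expand}. Monotone convergence on the right side then gives
\begin{equation}\label{kapparho}
\kappa=\int_0^\infty\frac{ds}{s^2}\,\rho(s)\,.
\end{equation}
In particular, this integral is finite.

The dilaton sources $\Theta$. The axion sources $\pa\cdot j$, the divergence of the broken R-current, normalized so that $Z$ has unit charge. The quadratic term in \eqref{vertices} is $-p^2\Pi(p^2)(\tau^2+\beta^2)$, and $-p^2/(s+p^2)=s/(s+p^2)-1$. Hence, at separated points,
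\begin{equation}
\langle\Theta(x)\Theta(0)\rangle=\langle\pa\cdot j(x)\;\pa\cdot j(0)\rangle=2\int_0^\infty ds\,s\,\rho(s)\,G_s(x)\,.
\end{equation}
Differentiating $1/(s+p^2)$ at $p=0$ gives the moments
\begin{equation}
\int d^4x\,|x|^2\,G_s(x)=\frac{8}{s^2}\,,\qquad\int d^4x\,|x|^4\,G_s(x)=\frac{192}{s^3}\,.
\end{equation}
All integrands are non-negative, so we may exchange the integrals over $s$ and $x$. The result is
\begin{equation}\label{kappamoments}
\kappa=\frac18\int d^4x\,|x|^2\,\langle L(x)\Lb(0)\rangle=\frac1{384}\int d^4x\,|x|^4\,\langle\Theta(x)\Theta(0)\rangle\,.
\end{equation}

So far we have used only $\N=1$ supersymmetry, and \eqref{kappamoments} completes the derivation of \eqref{result1}. For $\N=2$ flows we insert \eqref{kappa4} and obtain the sum rule \eqref{result2}. The same formula holds with $\pa\cdot j$ in place of $\Theta$. The axion-based route of \cite{BEO} to the $a$-theorem thus needs only the axion two-point function.

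In the notation of \eqref{aprime}, the result is $\Delta a'=2\Delta a$. Although $\Delta a'$ generally depends on the flow \cite{Ans2}, within our class it depends only on the endpoints.

\subsection{A monotonic $a$-function}

For an $\N=2$ flow, define
\begin{equation}\label{afunction}
a(r)=a_\IR+\frac1{1536}\int_{|x|>r}d^4x\,|x|^4\,\langle\Theta(x)\Theta(0)\rangle\,.
\end{equation}
By \eqref{result2}, this interpolates between $a(0)=a_\UV$ and $a(\infty)=a_\IR$. Expand the trace as $\Theta=\beta^I\mathcal O_I$, where $\beta^I$ are the beta functions of the real couplings and the $\mathcal O_I$ include their supersymmetric improvement terms. Then
\begin{equation}
r\frac{da}{dr}=-\mathcal G_{IJ}\,\beta^I\beta^J\,,\qquad\mathcal G_{IJ}=\frac{\pi^2}{768}\,r^8\,\langle\mathcal O_I(x)\mathcal O_J(0)\rangle\Big|_{|x|=r}\,.
\end{equation}
The matrix $\mathcal G_{IJ}$ is the Zamolodchikov metric, and it is non-negative by reflection positivity. It takes the place of the three-point metric that is used for general flows in \cite{HMS}.

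The decrease is strict. Since $G_s(x)>0$, the derivative of $a(r)$ vanishes at one distance only if $\rho=0$. In that case $\Theta$ annihilates the vacuum, so it vanishes by the Reeh-Schlieder theorem and the theory is conformal. The sum rule also gives explicit lower bounds on $\Delta a$. For every spacelike momentum,
\begin{equation}
\Delta a\;\ge\;\frac14\int_0^\infty\frac{ds\,\rho(s)}{(s+p^2)^2}=-\frac14\,\Pi'(p^2)\,.
\end{equation}

\subsection{Examples}

The first three examples are tests of \eqref{result2} and play no role in its derivation. The last is a prediction.

\paragraph{Free hypermultiplet.}
The superpotential $m\Phi\widetilde QQ$ gives $L=m\tilde qq$, so $\langle L\Lb\rangle=m^2G_{m^2}^2$. With $G_{m^2}(x)=mK_1(m|x|)/(4\pi^2|x|)$ we find
\begin{equation}
\frac1{32}\int d^4x\,|x|^2\,\langle L\Lb\rangle=\frac1{256\pi^2}\int_0^\infty du\,u^3K_1(u)^2=\frac1{384\pi^2}\,.
\end{equation}
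This is the central charge of the hypermultiplet. The function $g$ is here the scalar triangle diagram with three equal masses, which is visibly symmetric in its legs.

\paragraph{Asymptotically free gauge theory.}
Let the gauge group have dimension $d_G$, and let the coupling $e$ run as $8\pi^2/e^2=b\log(\mu/\Lambda)$. At leading order
\begin{equation}
L=\frac{b\,e^2}{32\pi^2}\,\big(\chi_1\chi_1+\bar\chi_2\bar\chi_2\big)\,,
\end{equation}
up to phases, where $\chi_{1,2}$ are the two canonically normalized gauginos. Each bilinear has two-point function $d_G/(\pi^4|x|^6)$. Therefore
\begin{equation}\label{weak}
\langle L\Lb\rangle=\frac{d_G\,b^2e^4}{512\pi^8|x|^6}\,,\qquad a(r)=a_\UV-\frac{d_G\,b\,e^2(1/r)}{1024\pi^4}+\dots\,.
\end{equation}
This is the known leading term of the $a$-function of a gauge theory \cite{JO,BIWW}. Both gauginos are needed to get the right coefficient.

\paragraph{Strong coupling.}
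Take the conformal $USp(2N)$ theory with one antisymmetric and four fundamental hypermultiplets \cite{AFM}, at large $N$ and fixed $\lambda=e^2N$. We compare two flows with the same IR limit. In the first we give a mass $m$ to one flavor, that is, to $n_h=2N$ hypermultiplets. In the second we omit that flavor from the start. The second theory is asymptotically free with $b=1$, and we choose its coupling at the scale $m$ to be $\lambda$.

The two values of $a_\UV$ differ by $n_h/(384\pi^2)$. The contributions to \eqref{kapparho} from well below the scale $m$ are equal. At higher scales the first flow contributes $\kappa_m$, the slope of the planar flavor two-point function. The second contributes its slow running from zero coupling to $\lambda$. For that running \eqref{weak} remains valid at all $\lambda$ in the planar limit, where the two-point function of the marginal multiplet is the unrenormalized one of $\N=4$ Yang-Mills theory. Since $d_G\,b\,e^2=n_h\lambda$ at large $N$, the sum rule requires
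\begin{equation}\label{planar}
\kappa_m=n_h\Big(\frac1{96\pi^2}+\frac{\lambda}{256\pi^4}\Big)\,.
\end{equation}

At large $\lambda$ we can compute $\kappa_m$ independently from a D7-brane probe. The fluctuation $w(\varrho)$ of its position is dual to $z$, and the quadratic action of \cite{KMMW} gives
\begin{equation}
p^2\,\Pi(p^2)\propto\int_0^{\varrho_c}d\varrho\,\varrho^3\Big[(\pa_\varrho w)^2+\frac{q^2\,w^2}{(1+\varrho^2)^2}\Big]\,,\qquad q^2=\frac{\lambda\,p^2}{4\pi^2m^2}\,.
\end{equation}
The right side is evaluated on the regular solution with $w(\varrho_c)=1$ at the cutoff. To first order in $q^2$ this solution obeys
\begin{equation}
\varrho^3\,\pa_\varrho w=q^2J(\varrho)\,,\qquad J=\frac12\Big[\log(1+\varrho^2)-\frac{\varrho^2}{1+\varrho^2}\Big]\,.
\end{equation}
The on-shell action is then $q^2J(\varrho_c)-q^4\int_0^\infty d\varrho\,J^2/\varrho^3$, and the last integral equals $\frac18\big(\frac{\pi^2}3-\frac{\pi^2}3+1\big)=\frac18$. The overall factor is fixed by the UV logarithm, whose coefficient is the coupling-independent flavor central charge. We obtain
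\begin{equation}
\Pi=\frac{n_hm^2}{8\pi^2}\Big[\log\varrho_c-\frac12-\frac{q^2}8+\dots\Big]\,,\qquad\kappa_m=\frac{n_h\lambda}{256\pi^4}\,.
\end{equation}
This matches the large-$\lambda$ limit of \eqref{planar}, including the coefficient.

\paragraph{Non-Lagrangian flows.}
A single mass drives the rank-one $E_8$ theory to the $E_7$ theory, and a single mass drives the $E_7$ theory to the $E_6$ theory \cite{MN}. In each case we choose the vacuum at the remaining exceptional singularity, where no free vector multiplet survives. The central charges of the $E_8$, $E_7$ and $E_6$ theories are $16\pi^2a=\frac{95}{24}$, $\frac{59}{24}$ and $\frac{41}{24}$ \cite{AT}. If $m\mu$ is the superpotential deformation, the sum rule predicts
\begin{equation}
m^2\int d^4x\,|x|^2\,\langle\mu(x)\bar\mu(0)\rangle=\begin{cases}3/\pi^2\,,&E_8\to E_7\,,\\[1mm]3/(2\pi^2)\,,&E_7\to E_6\,.\end{cases}
\end{equation}

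\subsection{Less supersymmetry}

With only $\N=1$ supersymmetry we lose \eqref{sym13}. Equations \eqref{result1} and \eqref{g13} still hold. They express $\Delta a$ as half the slope $g_3$ of a three-point function of scalar operators, while the two-point function measures $g_1+g_3$.

No universal relation between these two numbers can exist. A weakly relevant $\N=1$ flow has $\Delta a'=\Delta a$ at leading order \cite{K,Ans1}, so $g_1/g_3\to0$. The free hypermultiplet is also an $\N=1$ flow, and it has $g_1/g_3=1$. The second supersymmetry is thus essential for a two-point formula with a universal coefficient.

\appendix

\section{Infrared couplings of the compensator}
\label{app}

This appendix explains the scope of assumption 2 for $\N=2$ flows. The derivation in the main text uses only the assumption itself.

In a general flow the dilaton can fail to decouple off shell, because of a term $\hat R\,\mathcal O$ with $\Delta\le2$ \cite{LPR}. In $\N=2$ superspace such a term is one component of a chiral integral $\int d^4\theta\,X^{2-\Delta}\mathcal O$. Apart from flavor masses, the other types of supersymmetric deformation are irrelevant \cite{CDI}.

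A mass, or a chiral integral with $1<\Delta<2$, is a relevant deformation already for constant $X$. Its coefficient must vanish if the flow is to end at the given SCFT. For $\Delta=2$ the coefficient is either independent of $X$, or it is the logarithm that describes an IR-free gauge coupling. Both are allowed by assumption 2. This leaves $\Delta=1$, which is a kinetic mixing between $X$ and an abelian vector multiplet of the IR theory. If there are no such multiplets, none of these couplings obstructs decoupling.

Suppose now that the IR theory contains free abelian vector multiplets $v^i$. Their action is the imaginary part of a chiral integral of a prepotential $\mathcal F(X,v)$, which is homogeneous of degree two. Write $v_{Di}=\pa_i\mathcal F$ and $\tau_{ij}=\pa_i\pa_j\mathcal F$, and consider a vacuum in which, for $X=1$,
\begin{equation}\label{real}
\text{Im}\,\langle v^i\rangle=\text{Im}\,\langle v_{Di}\rangle=0\,.
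\end{equation}
Then $\tilde v^i=v^i-\langle v^i\rangle X$ is again a vector multiplet, and its expectation value vanishes. Homogeneity gives
\begin{equation}
\mathcal F=\mathcal F_0\,X^2+\langle v_{Di}\rangle\,X\tilde v^i+\frac12\,\tau_{ij}\,\tilde v^i\tilde v^j+\mathcal O(\tilde v^3/X)\,.
\end{equation}
The second term has a real coefficient, so it contributes a total derivative. The remaining couplings of $X$ to $\tilde v$ are irrelevant, and the compensator decouples.

The condition \eqref{real} has a geometric meaning. For the K\"ahler potential $K=\text{Im}\big(\overline X\,\pa_X\mathcal F+\bar v^i\pa_i\mathcal F\big)$ at $X=1$, homogeneity implies
\begin{equation}
\pa_iK=\text{Im}\,v_{Di}-\tau_{ij}\,\text{Im}\,v^j\,.
\end{equation}
Since $\text{Im}\,\tau_{ij}$ is positive definite, \eqref{real} holds precisely at the critical points of $K$. At other points the vacuum also breaks scale invariance spontaneously. A constant change of $X$ is then no longer a rescaling of the whole system, and we make no claim about \eqref{result2}.

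\end{document}
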